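\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
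\newcommand{\cM}{\mathcal{M}}
\newcommand{\TD}{T^\Delta}

\title{The ring of perfect $p$-permutation bimodules for arbitrary blocks\footnote{{\bf MR Subject Classification:} 20C20, 19A22, 16G30. {\bf Keywords:} $p$-permutation bimodules; blocks; idempotents; ghost rings; genera.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
For an arbitrary block algebra $B$ in characteristic $p$, we embed the ring $\TD(B,B)$ of perfect $p$-permutation bimodules, with $p$-power index, into a product of convolution rings built from the simple modules of centralizers of $p$-subgroups. We determine the fields over which $\TD(B,B)$ becomes semisimple. In answer to a question of Th\'evenaz, we classify up to genus the decompositions of $[B]$ into orthogonal idempotents. For every $p$, the idempotent $[B]$ can be primitive while $B$ has arbitrarily many simple modules. For odd $p$, every monoid of genera of projective modules that occurs for an order in a semisimple $\QQ$-algebra occurs for a corner of some $\TD(B,B)$.
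\end{abstract}

\section{Introduction}

Let $p$ be a prime, $F$ an algebraic closure of $\FF_p$, $G$ a finite group, and $B=FGb$ a block algebra with defect group $D$.

The $p$-permutation $(B,B)$-bimodules that are projective on both sides have a representation ring $\TD(B,B)$, with multiplication $\otimes_B$. Splendid Rickard equivalences and $p$-permutation equivalences \cite{BP} preserve this ring, and it is the endomorphism ring of $B$ in the theory of functorial equivalences \cite{BY22}. Th\'evenaz asked whether its identity $[B]$ is a primitive idempotent and, if it is not, how it splits.

Boltje and Monteiro \cite{BM}, who record the question, constructed one idempotent for each elementary divisor $1$ of the Cartan matrix. For cyclic $D$ they found a primitive decomposition of length $l(B)$, the number of simple $B$-modules, and they computed $k\TD(B,B)$ for fields $k$ of characteristic different from $p$. Their reduction uses Rouquier's splendid equivalence for cyclic blocks. We treat all blocks, and need no equivalence of this kind.

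For a finite $p$-group $L$, let $Y_L(B)$ be the set of $G$-classes of pairs $(\phi,S)$, where $\phi\colon L\to G$ is an injective homomorphism and $S$ is a simple $FC_G(\phi L)\mathrm{Br}_{\phi L}(b)$-module. This is the set of simple modules of a semisimple algebra $\bar A_L(B)$ on which $\Aut(L)$ acts, see Section~\ref{sec ghost}. Let $J_L(B)$ be the Grothendieck ring of $\Aut(L)$-equivariant $\bar A_L(B)$-bimodules. It depends only on the $\Aut(L)$-set $Y_L(B)$ and on the Clifford cocycles of its point stabilizers.

\bigskip\noindent
{\bf Theorem A}\quad {\it There is an injective ring homomorphism
\[
\beta\colon \TD(B,B)\longrightarrow \prod_L J_L(B)
\]
whose cokernel is a finite $p$-group. Here $L$ runs through the isomorphism types of subgroups of $D$. For a field $k$, the algebra $k\TD(B,B)$ is semisimple if and only if $|L|\cdot|\Aut(L)|$ is invertible in $k$ for all $L\le D$.}

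\bigskip
It remains to decide which idempotents over $\ZZ[1/p]$ come from integral ones. A {\em pair} $(L,u)$ consists of a finite $p$-group and an automorphism of $p'$-order. An idempotent $\epsilon$ has a {\em character} $\chi_\epsilon$, which assigns to each pair an ordinary character $\chi_\epsilon(L,u)$ of a finite group $\Out(L,u)$. In Section~\ref{sec char} we define a unitriangular family of such characters $\Phi_{L,u,W}$, independent of $G$ and $B$. A character is {\em effective} if it is a sum of members of this family.

\bigskip\noindent
{\bf Theorem B}\quad {\it Let $1=\epsilon_1+\cdots+\epsilon_r$ be a decomposition in $\ZZ[1/p]\otimes\prod_LJ_L(B)$. The following are equivalent.

\smallskip
{\rm (i)} There is a decomposition $[B]=e_1+\cdots+e_r$ in $\TD(B,B)$ such that $\beta(e_i)$ and $\epsilon_i$ are conjugate over $\ZZ_q$, for all $i$ and all primes $q\ne p$.

{\rm (ii)} Every $\chi_{\epsilon_i}$ is effective.

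\smallskip\noindent
In this case $\epsilon_i$ determines the genus of $e_i$.

If $D$ is abelian, then $\chi=\chi_{\epsilon_i}$ is effective if and only if the virtual characters $\mu(L,u)$ defined by the unitriangular system
\begin{equation}\label{eq mu}
\chi(L_0\times Q',u)=\sum_Q\ \Inj(Q',Q)\otimes_{\Aut(Q)}\mu(L_0\times Q,u)
\end{equation}
are all characters of projective modules at $p$. Here $u$ acts without non-trivial fixed points on the abelian group $L_0$ and trivially on the abelian groups $Q'$ and $Q$, and the sum is over isomorphism types.}

\bigskip
Thus $[B]$ is primitive precisely when there is no idempotent $\epsilon\ne0,1$ with both $\chi_\epsilon$ and $\chi_{1-\epsilon}$ effective. For non-abelian $L$, the character $\Phi_{L,u,W}$ is obtained by lifting idempotents in a ring attached to $(L,u)$, and we do not give a closed formula for it.

The next two theorems show that the regular behaviour of cyclic blocks disappears already for abelian defect groups.

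\bigskip\noindent
{\bf Theorem C}\quad {\it For every prime $p$ there are blocks $B$ with normal abelian defect group and arbitrarily large $l(B)$ such that $0$ and $[B]$ are the only idempotents of $\TD(B,B)$.}

\bigskip
Let $\Lambda$ be an order in a semisimple $\QQ$-algebra. The genera of finitely generated projective $\Lambda$-modules form a monoid of the shape $\NN^n\cap U$, with $U$ a subspace of $\QQ^n$. Indeed, a genus is given by multiplicities over $\QQ$ and at finitely many primes, subject to linear equations. There is no further restriction in our setting.

\bigskip\noindent
{\bf Theorem D}\quad {\it Let $p$ be odd, let $\cK=\NN^n\cap U$ for a subspace $U\subseteq\QQ^n$, and let $x_0\in\cK$ have positive coordinates. There are a block $B$ with normal abelian defect group and an idempotent $e\in\TD(B,B)$ such that the monoid of genera of finitely generated projective $e\TD(B,B)e$-modules is isomorphic to $\cK$, with the regular module corresponding to $x_0$.

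In particular, every non-empty finite subset of $\{2,3,\ldots\}$ is the set of lengths of the primitive decompositions of such an idempotent $e$. Hence primitive decompositions of $[B]$ need not have the same length.}

\bigskip
Bouc and Y\i lmaz proved semisimplicity in characteristic $0$ in \cite{BY22} and parametrized the simple functors in characteristic $p$ in \cite{BY24}. With Boltje \cite{BBY}, they gave a model in terms of pairs when all $p'$-integers are invertible and enough roots of unity are present. Lemma~\ref{lem V} and Theorem~\ref{thm padic} are forms of their results. We prove them because we need the formulas. Those results invert the primes $q\neq p$, whereas Theorems~C and D come from the interaction of these primes with $p$.

The map $\beta$ is modelled on the ghost ring of Boltje and Danz \cite{BD} for bisets, and the rings $J_L(B)$ are twisted modular analogues of Lusztig's convolution rings \cite{Lu}. Realization theorems of the type of Theorem~D are known for semilocal rings \cite{FH} and for modules over local rings \cite{Wi}.

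Section~\ref{sec cat} collects background, and Section~\ref{sec ghost} proves Theorem~A. Section~\ref{sec char} deals with the prime $p$. Theorems~B and C follow in Sections~\ref{sec B} and \ref{sec C}. Section~\ref{sec inv} describes all direct summands in a family of examples, from which Theorem~D is deduced in Section~\ref{sec D}.

\bigskip\noindent
{\bf Notation and Convention}\quad
Modules are finitely generated and $0\in\NN$. A {\em decomposition} of an idempotent is an expression as a sum of pairwise orthogonal idempotents. We write $\ZZ_q$ for the $q$-adic integers, $\cO$ for the Witt vectors of $F$, and $K$ for the fraction field of $\cO$. Brauer characters take values in $\cO$, and $R_F(G)$ is the ring of virtual Brauer characters. The set of injective homomorphisms $L\to G$ is $\Inj(L,G)$, and $c_g$ is conjugation by $g$. In (\ref{eq mu}), $\Inj(Q',Q)$ stands for its permutation bimodule over $K$.

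\section{The category $\cT$ and genera}\label{sec cat}

We recall the following from \cite{Br}. Let $T(FG)$ be the ring of $p$-permutation $FG$-modules, and let $M(P)$ be the Brauer quotient of $M$ at a $p$-subgroup $P$. If $M$ is indecomposable with vertex $P$, then $M(Q)=0$ unless $Q$ is subconjugate to $P$. The map $M\mapsto M(P)$ is a bijection from these modules to the projective indecomposable $F[N_G(P)/P]$-modules.

For a $p'$-element $s\in N_G(P)$, the {\em species} $\tau_{P,s}\colon T(FG)\to\cO$ is the ring homomorphism that evaluates the Brauer character of $M(P)$ at $s$. By triangularity, the species identify $KT(FG)$ with the conjugation invariant functions of $(P,s)$. The modules with vertices in a family closed under subconjugation span the functions supported on that family.

The group $\TD(FG,FH)\subseteq T(F[G\times H])$ is spanned by the modules with twisted diagonal vertices, that is, vertices of the form
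\[
\Delta(\phi,\psi)=\{(\phi(x),\psi(x))\mid x\in L\},\qquad \phi\in\Inj(L,G),\ \psi\in\Inj(L,H).
\]
For a commutative ring $R$, take the category with objects $FG$ and morphisms $R\otimes\TD(FG,FH)$ from $FH$ to $FG$. Adjoining finite direct sums and images of idempotents gives a category $\cT_R$. Put $\cT=\cT_\ZZ$. A block $B$ is an object of $\cT$ with endomorphism ring $\TD(B,B)$.

We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $Y^n$ for a direct sum of $n$ copies of $Y$. The summands of the objects $Y^n$ correspond to the projective $\End(Y)$-modules. The Krull--Schmidt theorem holds over $\ZZ_q$ and over $\cO$. Objects of $\cT$ have the same {\em genus} if they are isomorphic over every $\ZZ_q$. For idempotents of one ring this means conjugacy in all completions.

The endomorphism rings in $\cT$ are orders in semisimple $\QQ$-algebras, by \cite{BY22} or Lemma~\ref{lem V}. So the Roiter--Jacobinski theorem \cite[(31.12), (31.13)]{CR} applies.

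\begin{lemma}\label{lem genus}
If $X,Y\in\cT$ and $X\mid Y$ over every $\ZZ_q$, then $Y$ has a summand in the genus of $X$. If $Y$ is in the genus of $X_1\oplus\cdots\oplus X_r$, then $Y=Y_1\oplus\cdots\oplus Y_r$ with $Y_i$ in the genus of $X_i$.
\end{lemma}

\section{A ghost ring for $\TD(B,B)$}\label{sec ghost}

For a finite group $\Gamma$, let $\cJ(\Gamma)$ be the following category, with images of idempotents adjoined. Its objects are the finite-dimensional semisimple $F$-algebras with a $\Gamma$-action. The group $\Hom(A',A)$ is the Grothendieck group, for exact sequences, of $\Gamma$-equivariant $(A,A')$-bimodules. Composition is the tensor product. A finite $\Gamma$-set $Y$ is regarded as an object through the function algebra $F^Y$.

Fix a finite $p$-group $L$ and put $\Gamma=\Aut(L)$. Then $G\times\Gamma$ acts on $\Inj(L,G)$ by $(g,\gamma)\phi=c_g\phi\gamma^{-1}$. Define the $\Gamma$-algebras
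\[
A_L(G)=F^{\Inj(L,G)}\rtimes G,\qquad \bar A_L(G)=A_L(G)/\mathrm{rad}\,A_L(G).
\]
An $A_L(G)$-module is a $G$-equivariant family of vector spaces $(N_\phi)$ indexed by $\Inj(L,G)$. Thus $A_L(G)$ is Morita equivalent to the product of the algebras $FC_G(\phi L)$ over the $G$-orbits of $\phi$. Let $Y_L(G)$ be its $\Gamma$-set of simple modules.

For a perfect $p$-permutation $(FG,FH)$-bimodule $M$, put
\[
M(\phi,\psi)=M(\Delta(\phi,\psi)),\qquad M[L]=\bigoplus_{\phi,\psi}M(\phi,\psi).
\]
This is a $\Gamma$-equivariant $(A_L(G),A_L(H))$-bimodule, on which $\gamma$ acts by the identity maps $M(\phi,\psi)\to M(\phi\gamma^{-1},\psi\gamma^{-1})$. The next lemma is an equivariant form of the tensor product formula in \cite[Section~3]{BD}.

\begin{lemma}\label{lem tensor}
The module $M[L]$ is projective over $A_L(H)$. There are equivariant bimodule isomorphisms
\[
(FG)[L]\cong A_L(G),\qquad M[L]\otimes_{A_L(H)}N[L]\cong(M\otimes_{FH}N)[L].
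\]
\end{lemma}

\begin{proof}
The map $m\otimes n\mapsto m\otimes n$ on fixed points respects relative traces. It therefore induces a natural equivariant bimodule map from $M[L]\otimes_{A_L(H)}N[L]$ to $(M\otimes_{FH}N)[L]$. All assertions pass to direct summands, so we may take $M=FU$ and $N=FV$ for bifree bisets $U$ and $V$.

Now $M[L]$ has as basis the triples $(\phi,w,\psi)$ with $w\in U$ and $\phi(x)w=w\psi(x)$ for all $x\in L$. The group $H$ permutes this basis freely, which gives projectivity. For $U=G$ we obtain the standard basis of $A_L(G)$.

The class of $(w,v)$ in $U\times_HV$ is fixed by $\Delta(\phi,\eta)$ exactly when each $x\in L$ admits an element $\psi(x)\in H$ with $\phi(x)w=w\psi(x)$ and $\psi(x)v=v\eta(x)$. By bifreeness, $\psi$ is unique and is an injective homomorphism. So our map is a bijection on bases.
\end{proof}

Simple equivariant bimodules are annihilated by both radicals. Hence every equivariant $(A_L(G),A_L(H))$-bimodule has a class in $\Hom(\bar A_L(H),\bar A_L(G))$. Define
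\[
\beta_L(M)=\bigl[M[L]\otimes_{A_L(H)}\bar A_L(H)\bigr].
\]
Since $M[L]\otimes_{A_L(H)}-$ is exact, a composition series of an equivariant bimodule $N$ gives
\begin{equation}\label{eq exact}
\bigl[M[L]\otimes_{A_L(H)}N\bigr]=\beta_L(M)\circ[N].
\end{equation}
With Lemma~\ref{lem tensor}, this shows that $\beta_L$ is an additive functor $\cT\to\cJ(\Aut(L))$. It sends $B$ to the semisimple quotient $\bar A_L(B)$ of the direct factor $B[L]$ of $A_L(G)$. The simple modules of this factor form the set $Y_L(B)$, which is non-empty exactly when $L$ embeds into $D$.

\begin{theorem}\label{thm ghost}
With $L$ running through all isomorphism types of finite $p$-groups, the map
\[
(\beta_L)_L\colon\TD(FG,FH)\longrightarrow\bigoplus_L\Hom(\bar A_L(H),\bar A_L(G))
\]
becomes bijective over $\ZZ[1/p]$.
\end{theorem}

\begin{proof}
For indecomposable $M$ we have $\beta_L(M)=0$ unless $L$ embeds into a vertex of $M$. So it suffices to show that the elements $\beta_L(M)$, for $M$ with vertex isomorphic to $L$, form a $\ZZ[1/p]$-basis of the summand indexed by $L$.

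Equivariant $(A_L(G),A_L(H))$-bimodules are $(G\times H\times\Gamma)$-equivariant families on $\Inj(L,G)\times\Inj(L,H)$. The orbits on this set correspond to the conjugacy classes of twisted diagonal subgroups $\Delta\cong L$. The stabilizers project isomorphically onto the groups $N_\Delta=N_{G\times H}(\Delta)$. Thus the summand indexed by $L$ is $\bigoplus_\Delta R_F(N_\Delta/\Delta)$, and the elements $[M[L]]$ in question are the classes of the projective indecomposable $F[N_\Delta/\Delta]$-modules. They form a basis over $\ZZ[1/p]$, because Cartan determinants are powers of $p$.

By (\ref{eq exact}) we have $[M[L]]=\beta_L(M)\circ c$, where $c=[A_L(H)]$. The case $G=H$ shows that right multiplication by $c$ on $\ZZ[1/p]\otimes\End(\bar A_L(H))$ is surjective, hence bijective. So $c$ is a unit over $\ZZ[1/p]$, and the $\beta_L(M)$ form a basis as well.
\end{proof}

In particular, over $\ZZ[1/p]$ every object is the direct sum of its {\em $L$-components}. The $L$-component is the summand that is preserved by $\beta_L$ and killed by the other $\beta_{L'}$.

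\begin{proposition}\label{prop ss}
Let $A\ne0$ be a semisimple $\Gamma$-algebra, let $J$ be its endomorphism ring in $\cJ(\Gamma)$, and let $k$ be a field of characteristic $\ell\ne p$. Then $kJ$ is semisimple if and only if $|\Gamma|$ is invertible in $k$.
\end{proposition}

\begin{proof}
Let $Y$ be the set of simple $A$-modules. For $C\le\Gamma$, let $J_C$ be the endomorphism ring of $A$ in $\cJ(C)$. It is an $R_F(C)$-algebra, and $J_1=\Mat_Y(\ZZ)$, with matrix units $E_{yz}$. Restriction $J\to J_C$ is a ring homomorphism, and induction $J_C\to J$ is a map of $(J,J)$-bimodules.

Suppose that $|\Gamma|\in k^\times$. We may take $k$ algebraically closed. For a $p'$-element $u\in\Gamma$, let $d_u\in kR_F(\langle u\rangle)$ be the indicator function of $u$. It kills the bimodules induced from proper subgroups of $\langle u\rangle$. The other simple $\langle u\rangle$-equivariant bimodules are the $\lambda\otimes S_y\otimes S_z^*$, where $\lambda$ is a linear character and $S_y$ is a fixed extension of $y\in Y^u$. So $d_ukJ_{\langle u\rangle}\cong\Mat_{Y^u}(k)$.

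Let $S$ be the product of these matrix algebras over the $p'$-classes of $\Gamma$. Restriction $kJ\to S$ has the bimodule retraction
\[
r((x_u))=\sum_u\frac{|u|}{|C_\Gamma(u)|}\,\Ind(x_u).
\]
Let $I$ be the radical of $kJ$ and write $IS=fS$ with $f$ idempotent. Then $r(f)\in I$, and $r(f)x=r(fx)=x$ for all $x\in I$. As $r(f)$ is nilpotent, $I=0$.

Now suppose that $\ell$ divides $|\Gamma|$. Passing to a corner of $kJ$, we may assume $Y=\Gamma/H$, where $H$ is the stabilizer of $y$.

If $\ell$ divides $|H|$, put $x=\Ind_1^\Gamma E_{yy}$. Then $\Res_1x=|H|\cdot1=0$, so $x\,kJ\,x=0$. The non-zero integral coordinates of $x$ are the dimensions of the projective indecomposable $FH$-modules. Their greatest common divisor is a power of $p$, so $x\ne0$ in $kJ$. Thus $kJ$ is not semisimple.

If $\ell$ does not divide $|H|$, then it divides $|Y|$. The quotient $\Res_1(kJ)$ consists of $\Gamma$-invariant matrices. It contains the all-one matrix $|H|^{-1}\Res_1\Ind_1^\Gamma\sum_zE_{yz}$, which spans an ideal of square zero. Again $kJ$ is not semisimple.
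\end{proof}

\begin{proof}{\em of Theorem A.}\quad
The first statement follows from Theorem~\ref{thm ghost}. The second follows from Proposition~\ref{prop ss} unless $k$ has characteristic $p$. In that case, the ideal spanned by the projective bimodules is $\Mat_{l(B)}(k)$ with product $xCy$, where $C$ is the Cartan matrix \cite[Lemma~3.5]{BM}. If $D\ne1$, then $C$ is singular over $k$. So this ideal has no identity element and $k\TD(B,B)$ is not semisimple. If $D=1$, then $\TD(B,B)=\ZZ$.
\end{proof}

\begin{example}
Let $B=F[D\rtimes E]$ with $D$ cyclic and $E\le\Aut(D)$ a $p'$-group. Then $J_1(B)=\Mat_{|E|}(\ZZ)$. For $1\ne L\le D$ one has $Y_L(B)=\Aut(L)/E$ and $J_L(B)=\ZZ[\Aut(L)/E\times\Hom(E,F^\times)]$. This recovers the product decomposition in \cite[Theorem~D]{BM}. The semisimplicity criterion stated there agrees with ours except when $|D|=p=\mathrm{char}\,k$. In that case the argument above shows that the algebra is not semisimple.
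\end{example}

\section{Characters and idempotents over $\cO$}\label{sec char}

For a pair $(L,u)$, let $Z_u=C_{\Aut(L)}(u)$, and let $\Out(L,u)$ be its quotient by the automorphisms induced by $C_L(u)\langle u\rangle$. We call $|L|$ the order of the pair. Put
\[
\Omega_{L,u}(G)=\{(\phi,s)\mid\phi\in\Inj(L,G),\ s\in G\text{ a $p'$-element},\ c_s\phi=\phi u\}.
\]
The group $G\times Z_u$ acts on this set by $(g,\gamma)(\phi,s)=(c_g\phi\gamma^{-1},gsg^{-1})$. Let $V_{L,u}(G)$ be the space of $G$-invariant functions $\Omega_{L,u}(G)\to K$. It is a $K\Out(L,u)$-module.

For $x\in K\TD(FG,FH)$, $a=(\phi,s)\in\Omega_{L,u}(G)$, $b=(\psi,t)\in\Omega_{L,u}(H)$ and $f\in V_{L,u}(H)$, set
\begin{equation}\label{eq action}
x(a,b)=\tau_{\Delta(\phi,\psi),(s,t)}(x),\qquad (xf)(a)=\frac1{|H|}\sum_bx(a,b)f(b).
\end{equation}

\begin{lemma}\label{lem V}
Formula {\rm(\ref{eq action})} makes $V_{L,u}$ a functor on $\cT_K$. With the sum taken over isomorphism classes of pairs, one has
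\[
K\TD(FG,FH)\cong\bigoplus_{(L,u)}\Hom_{K\Out(L,u)}(V_{L,u}(H),V_{L,u}(G)).
\]
\end{lemma}

\begin{proof}
Let $N$ be a $\langle u\rangle$-equivariant $A_L(H)$-module. For $(\psi,t)\in\Omega_{L,u}(H)$, let $f_N(\psi,t)$ be the Brauer character value of $(t,u)$ on $N_\psi$. Brauer characters of the stabilizers in $H\times\langle u\rangle$ span their class functions on $p'$-elements, so the $f_N$ span $V_{L,u}(H)$. By Lemma~\ref{lem tensor}, functoriality follows once we show that
\begin{equation}\label{eq fN}
f_{M[L]\otimes N}=[M]f_N.
\end{equation}

The fibre of $M[L]\otimes_{A_L(H)}N$ at $\phi$ is the space of $H$-coinvariants of the projective $FH$-module $W=\bigoplus_\psi M(\phi,\psi)\otimes_FN_\psi$. So the Brauer character value of $(s,u)$ on this fibre is $|H|^{-1}$ times the sum, over the $p'$-elements $t\in H$, of the values of $(s,t,u)$ on $W$. The element $(s,t,u)$ stabilizes the summand indexed by $\psi$ exactly when $(\psi,t)\in\Omega_{L,u}(H)$, and then it acts there as $(s,t)\otimes(t,u)$. This proves (\ref{eq fN}).

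The direct sum in the lemma is the space of $(G\times H\times Z_u)$-invariant functions on the sets $\Omega_{L,u}(G)\times\Omega_{L,u}(H)$. The orbits correspond bijectively to the conjugacy classes of $(\Delta,(s,t))$, with $\Delta$ twisted diagonal and $(s,t)$ a $p'$-element of its normalizer. The isomorphism now follows from the description of species in Section~\ref{sec cat}.
\end{proof}

Let $X$ be an object over a subring of $K$. Its {\em character} $\chi_X$ is the family of characters $\chi_X(L,u)$ of the modules $V_{L,u}(X)$. It determines $X$ over $K$. The character of an idempotent is that of its image. By (\ref{eq exact}), an element killed by $\beta_L$ acts as zero on every $V_{L,u}$. So the $L$-component of $X$ has the same character as $X$ at the pairs $(L,u)$, and character zero elsewhere.

For a $p$-subgroup $P\le G$ and a $p'$-element $s\in N_G(P)$, put
\[
z_{P,s}=\sum_\lambda\lambda(s)^{-1}[\Ind_{P\langle s\rangle}^GF_\lambda]\in\cO T(FG),
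\]
where $\lambda$ runs through the linear Brauer characters of $P\langle s\rangle$. The $p'$-elements of the coset $sP$ form one $P$-conjugacy class. Counting fixed cosets therefore gives
\begin{equation}\label{eq z}
\tau_{Q,t}(z_{P,s})=\frac{|\{g\in G\mid Q^g\le P,\ t^g=s\}|}{|C_P(s)|}.
\end{equation}
Part (b) below adapts Dress's argument for Burnside rings \cite{Dr}.

\begin{lemma}\label{lem z}
{\rm (a)} The class of an indecomposable $p$-permutation module with vertex $P$ is an $\cO$-linear combination of elements $z_{Q,s}$ with $Q\le P$.

{\rm (b)} A $\{0,1\}$-valued function of $(P,s)$ that depends only on the conjugacy class of $([P,s],s)$ lies in $\cO T(FG)$.
\end{lemma}

\begin{proof}
(a) Put $\bar N=N_G(P)/P$. By (\ref{eq z}), the Brauer character of $z_{P,s}(P)$ is $|C_{\bar N}(s)|$ times the indicator function of the class of $s$. These indicator functions form a basis of $\cO R_F(\bar N)$. By duality, the $z_{P,s}(P)$ span the $\cO$-module of projective characters of $\bar N$. The claim follows by induction on $|P|$.

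(b) The ring $\cO T(FG)$ is a product of local rings. Its primitive idempotents are the indicator functions of the congruence classes of species modulo $p$. So we must show that congruent species have conjugate $([P,s],s)$.

If $p$ divides $|C_{\bar N}(s)|$, choose a $p$-element $x\in N_G(P)\smallsetminus P$ centralizing $s$, and put $P'=P\langle x\rangle$. Then $[P',s]=[P,s]$. Moreover $\tau_{P',s}\equiv\tau_{P,s}$, since each eigenspace of $s$ on $M(P)$ is a permutation $F\langle x\rangle$-module. Repeating this step, it suffices to compare congruent species $\tau_{P,s}$ and $\tau_{Q,t}$ for which $\tau_{P,s}(z_{P,s})$ and $\tau_{Q,t}(z_{Q,t})$ are units. Then $\tau_{Q,t}(z_{P,s})$ and $\tau_{P,s}(z_{Q,t})$ are non-zero, and (\ref{eq z}) shows that $(P,s)$ and $(Q,t)$ are conjugate.
\end{proof}

Let $G_0=L\rtimes\langle u\rangle$. By Lemma~\ref{lem z}(b), there is an element $f_0\in\cO T(FG_0)$ with value $1$ at $(P,s)$ if $s$ is conjugate to $u$ and $[P,s]=[L,u]$, and value $0$ otherwise. Put $\varepsilon=\Ind_{\Delta(G_0)}^{G_0\times G_0}f_0$. Counting fixed cosets shows that $\varepsilon$ acts on each $V_{L',u'}(G_0)$ as multiplication by $(\phi,s)\mapsto f_0(\phi L',s)$. So $\varepsilon$ is an idempotent. Let $\Pi_{L,u}\in\cT_\cO$ be its image. Then $V_{L',u'}(\Pi_{L,u})$ is the permutation module on
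\begin{equation}\label{eq Pi}
\{\phi\in\Inj(L',L)\mid u\phi=\phi u',\ \phi([L',u'])=[L,u]\}\big/\,C_L(u)\langle u\rangle.
\end{equation}
At $(L,u)$ this is the regular $K\Out(L,u)$-module. At all other pairs of order at least $|L|$ it is zero.

\begin{theorem}\label{thm padic}
The indecomposable objects of $\cT_\cO$ are indexed by the isomorphism classes of triples $(L,u,W)$, where $W$ is a projective indecomposable $\cO\Out(L,u)$-module. The character $\Phi_{L,u,W}$ of such an object is the character of $W$ at $(L,u)$, and is zero at all other pairs of order at least $|L|$. In particular, objects of $\cT_\cO$ are determined by their characters.
\end{theorem}

\begin{proof}
For $a,a'\in\Omega_{L,u}(G)$, put $[a,a']=|\{g\in G\mid ga=a'\}|$. For $a=(\phi,s)$ and $b=(\psi,t)\in\Omega_{L,u}(H)$, put $\langle a,b\rangle=z_{\Delta(\phi,\psi),(s,t)}$. By Lemma~\ref{lem z}(a), these elements span $\cO\TD(FG,FH)$ as the pair varies. By (\ref{eq z}),
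\begin{equation}\label{eq bracket}
\langle a,b\rangle(a',b')=\frac1{|C_L(u)|}\sum_{\gamma\in Z_u}[\gamma a,a'][\gamma b,b'],
\end{equation}
and $\langle a,b\rangle$ vanishes at all other pairs of order at least $|L|$.

Let $o=(\mathrm{id},u)\in\Omega_{L,u}(G_0)$. For $\gamma\in Z_u$ we have $\sum_{\gamma'}[\gamma o,\gamma'o]=|C_L(u)||u|$, and only those $\gamma'$ with the same image as $\gamma$ in $\Out(L,u)$ contribute. Hence (\ref{eq bracket}) shows that
\[
\langle a,o\rangle\,\varepsilon\,\langle o,b\rangle-|u|\langle a,b\rangle
\]
vanishes at all pairs of order at least $|L|$. It therefore involves only vertices of smaller order. By induction we obtain:

\smallskip
$(*)$ A morphism whose vertices have order at most $n$ is a sum of morphisms that factor through objects $\Pi_{L,u}$ with $|L|\le n$.

\smallskip
The functions $[\gamma o,-]$ span a regular $\cO\Out(L,u)$-lattice in $V_{L,u}(\Pi_{L,u})$. Among the spanning elements of $\End(\Pi_{L,u})$, only the $\varepsilon\langle\gamma o,o\rangle\varepsilon$ act on it as non-zero maps. They send $[o,-]$ to $|u|[\gamma o,-]$. We obtain a surjection
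\[
\pi\colon\End(\Pi_{L,u})\longrightarrow\End_{\cO\Out(L,u)}(\cO\Out(L,u))
\]
whose kernel consists of the elements with vertices of order less than $|L|$. By lifting idempotents, the conjugacy classes of primitive idempotents outside $\ker\pi$ correspond to the modules $W$. Their images have characters as stated.

Let $X$ be any indecomposable object. Its endomorphism ring is local, so $(*)$ gives $X\mid\Pi_{L,u}$ for some pair. Choose $|L|$ minimal. By $(*)$ again, the idempotent defining $X$ is not in $\ker\pi$, so $X$ is on our list. Finally, the $\Phi_{L,u,W}$ are linearly independent, by triangularity and the independence of projective indecomposable characters.
\end{proof}

Thus the effective characters are exactly the characters of objects of $\cT_\cO$.

\begin{proposition}\label{prop abelian}
A character supported on abelian pairs is effective if and only if all $\mu(L,u)$ in {\rm(\ref{eq mu})} are characters of projective $\cO\Out(L,u)$-modules.
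\end{proposition}

\begin{proof}
Only abelian $L$ can occur in an expression of such a character as a sum of the $\Phi_{L,u,W}$. So let $L$ be abelian.

We first show that $\ker\pi$ contains no non-zero idempotent. It is spanned by the elements $x=\varepsilon z_{\Delta,(s,t)}\varepsilon$ with $|\Delta|<|L|$. In the permutation basis (\ref{eq Pi}), the matrix entries of $x$ are $x(a,b)/[b,b]$, where $a=(\phi,u)$ and $b=(\psi,u)$. The $p$-part of $[b,b]$ is $|C_L(u)|$. The set counted in (\ref{eq z}) for $x(a,b)$ is a union of cosets of the central subgroup $C_L(u)\times C_L(u)$. So the entry is an $\cO$-multiple of $|C_L(u)|/|C_\Delta(s,t)|$. If that set is non-empty, then $|[\Delta,(s,t)]|\ge|[L,u]|$, and hence $|C_\Delta(s,t)|<|C_L(u)|$. Thus $\ker\pi$ acts faithfully by matrices over $p\cO$, which proves the claim.

The group $Z_u$ acts on $G_0$ and fixes $f_0$. The corresponding twisted regular bimodules give an action of $\Out(L,u)$ on $\Pi_{L,u}$, which acts on (\ref{eq Pi}) by composition with $\phi$. This action splits $\pi$. By the claim, primitive idempotents of $\cO\Out(L,u)$ stay primitive in $\End(\Pi_{L,u})$. So $\Phi_{L,u,W}(L',u')$ is afforded by $V_{L',u'}(\Pi_{L,u})\otimes_{\cO\Out(L,u)}W$.

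Write $L=L_0\times Q$ with $L_0=[L,u]$ and $Q=C_L(u)$. Then $\Out(L,u)=\Out(L_0,u)\times\Aut(Q)$. The set (\ref{eq Pi}) is empty unless $(L',u')\cong(L_0\times Q',u)$, in which case it is $\Out(L_0,u)\times\Inj(Q',Q)$. Hence, for $\chi=\Phi_{L,u,W}$, the solution $\mu$ of (\ref{eq mu}) is the character of $W$ at $(L,u)$ and zero elsewhere.
\end{proof}

We write $\mu_X$ for the solution of (\ref{eq mu}) belonging to $\chi_X$.

\begin{example}\label{ex mu}
Let $G=D\rtimes E$, with $D$ an abelian $p$-group and $E\le\Aut(D)$ a $p'$-group. Since $C_G(D)=D$, the algebra $FG$ is a block. The $G$-orbits on $\Omega_{L,u}(G)$ correspond to the $E$-orbits on the elements $(\phi,s)$ with $s\in E$. For these, $\phi$ maps $C_L(u)$ into $C_D(s)$. Comparing with (\ref{eq mu}), we see that $\mu_{FG}(L,u)$ is the permutation character on
\[
\{(\phi,s)\in\Omega_{L,u}(G)\mid s\in E,\ \phi(C_L(u))=C_D(s)\}/E.
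\]
\end{example}

\section{Proof of Theorem B}\label{sec B}

\begin{theorem}\label{thm glue}
{\rm (a)} For $X,Y\in\cT$, one has $X\mid Y$ over $\ZZ_p$ if and only if $\chi_Y-\chi_X$ is effective. In particular, $X\cong Y$ over $\ZZ_p$ if $\chi_X=\chi_Y$.

{\rm (b)} An object $N$ of $\cT_{\ZZ[1/p]}$ comes from an object of $\cT$ if and only if $\chi_N$ is effective.
\end{theorem}

\begin{proof}
(a) Over $\cO$ this is Theorem~\ref{thm padic}. It descends to $\ZZ_p$, because being a direct summand of a projective module is detected on heads.

(b) Necessity is clear. Conversely, let $P\in\cT_\cO$ have character $\chi_N$. Choose $Z\in\cT$ such that both $N$ and $P$ are summands of scalar extensions of $Z$, and put $\Lambda=\End(Z)$. We regard $N$ and $P$ as projective modules over $\Lambda[1/p]$ and $\cO\otimes\Lambda$. They become isomorphic over $K$.

Since $N$ is rational, the Frobenius twist of $P$ also has character $\chi_N$. So it is isomorphic to $P$. The head of $P$ is therefore a Frobenius stable semisimple $F\otimes\Lambda$-module. It is defined over $\FF_p$, as finite division rings are commutative. Taking projective covers gives $P\cong\cO\otimes P_0$ for a projective $\ZZ_p\otimes\Lambda$-module $P_0$.

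By the Noether--Deuring theorem we may identify $\QQ_pP_0$ with $\QQ_pN$. Then $X=N\cap P_0$ is a $\Lambda$-lattice with $X[1/p]=N$ and $\ZZ_pX=P_0$. All its completions are projective, so $X$ is projective.
\end{proof}

\begin{proof}{\em of Theorem B.}\quad
Suppose (i). By the Noether--Deuring theorem, $e_i$ and $\epsilon_i$ have isomorphic images over $\QQ$. So $\chi_{\epsilon_i}=\chi_{e_i}$ is effective. Moreover, Theorems~\ref{thm ghost} and \ref{thm glue}(a) show that $\epsilon_i$ determines the genus of $e_i$.

Suppose (ii). By Theorems~\ref{thm ghost} and \ref{thm glue}(b), the image of $\epsilon_i$ comes from an object $X_i\in\cT$. The sum of the $X_i$ is isomorphic to $B$ over $\ZZ[1/p]$, hence also over $\ZZ_p$ by Theorem~\ref{thm glue}(a). Lemma~\ref{lem genus} gives (i).

The last statement is Proposition~\ref{prop abelian}.
\end{proof}

\begin{corollary}
Let $B$ and $B'$ be blocks such that $\bar A_L(B)$ and $\bar A_L(B')$ are $\Aut(L)$-equivariantly Morita equivalent for every $L$. Then $B$ and $B'$ have the same genus. In particular, their rings of perfect $p$-permutation bimodules have isomorphic completions at all primes, including $p$, and $[B]$ and $[B']$ have the same decompositions up to genus.
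\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm ghost}, Theorem~\ref{thm glue}(a) and Lemma~\ref{lem genus}.
\end{proof}

\section{Proof of Theorem C}\label{sec C}

Over $\cO$, the pairs $(L,1)$ and $(L,u)$ are independent of each other. Over $\ZZ$ they are linked as follows.

\begin{lemma}\label{lem link}
Let $e\in\TD(FG,FG)$ be an idempotent, and view $\theta=\chi_e(L,1)$ as a character of $\Aut(L)$. Then $\theta$ is afforded by a direct summand of the permutation lattice $\ZZ Y_L(G)$. If $u\in\Aut(L)$ has prime order $\ell\ne p$, then $\theta(u)$ is the degree of $\chi_e(L,u)$.
\end{lemma}

\begin{proof}
Put $Y=Y_L(G)$. Let $U=\ZZ Y$ and $U'$ be the Grothendieck groups of $A_L(G)$-modules and of $\langle u\rangle$-equivariant $A_L(G)$-modules. The ring $\TD(FG,FG)$ acts on both through $M[L]\otimes-$. This action commutes with induction and restriction, with $\Aut(L)$ on $U$, and with $R_F(\langle u\rangle)$ on $U'$. By (\ref{eq fN}), Brauer characters give isomorphisms of $\TD(FG,FG)$-modules
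\[
KU\cong V_{L,1}(G),\qquad KU'\cong V_{L,1}(G)^u\oplus\bigoplus_{i=1}^{\ell-1}V_{L,u^i}(G).
\]
The first shows that $eU$ affords $\theta$.

The quotient of $R_F(\langle u\rangle)$ by the regular character is $\ZZ[\zeta]$, with $\zeta$ a primitive $\ell$-th root of unity. By Clifford theory, $U''=U'/\Ind\,U$ is free over $\ZZ[\zeta]$, with a basis consisting of one extension of each $y\in Y^u$. Evaluation at $u$ identifies $K\otimes_{\ZZ[\zeta]}U''$ with $V_{L,u}(G)$. Restriction induces an isomorphism
\[
U''/(1-\zeta)U''\cong\hat H^0(\langle u\rangle,U),
\]
as it matches the $\FF_\ell$-bases indexed by $Y^u$.

Applying $e$, we find that the degree of $\chi_e(L,u)$ is $\dim\hat H^0(\langle u\rangle,eU)$. Now $\ZZ_\ell\otimes eU$ is a sum of trivial and regular $\langle u\rangle$-lattices. Both this dimension and $\theta(u)$ count the trivial ones.
\end{proof}

\begin{proof}{\em of Theorem C.}\quad
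Let $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$. Put $d=\ell-1$, and let $\zeta$ be a primitive $\ell$-th root of unity. For $j=1,\ldots,n$, let $E_j=C_\ell\times C_\ell$ and $D_j=(\ZZ[\zeta]/p^j)^{\ell+1}$. Let $E_j$ act on the $\ell+1$ summands through surjections onto $\langle\zeta\rangle$ whose kernels are the $\ell+1$ subgroups of order $\ell$. Set
\[
D=\prod_jD_j,\qquad E=\prod_jE_j,\qquad G=D\rtimes E.
\]
Then $B=FG$ is a block with $l(B)=\ell^{2n}$. For $s=(s_j)\in E$, the number of cyclic factors of order $p^j$ in $C_D(s)$ is $d$ if $s_j\ne1$, and is $d(\ell+1)$ if $s_j=1$.

\smallskip
{\em Claim: If $e$ is an idempotent and $\theta=\chi_e(L,1)\ne0$, then $\theta(g)=0$ unless $g^\ell=1$, and $\langle\theta,1\rangle>0$.}

The point stabilizers in $Y_L(G)$ are isomorphic to sections of $E$. So, for every prime $q\ne\ell$, the lattice in Lemma~\ref{lem link} is projective over $\ZZ_q\Aut(L)$, and $\theta$ vanishes on $q$-singular elements. For an $\ell$-element $g$, the $\ell$-adic completion of this lattice is, as a $\langle g\rangle$-lattice, isomorphic to the permutation lattice on a subset of $Y_L(G)$. So $\theta(g)\ge0$, with equality unless $g^\ell=1$. The claim follows.

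\smallskip
Suppose that $e\ne0,1$ is an idempotent. The set $Y_D(G)=\Aut(D)/E$ is transitive. By the claim, after replacing $e$ by $1-e$ if necessary, we have $\chi_e(D,1)=0$.

Choose $L$ of maximal order with $\chi_e(L,u)\ne0$ for some $u$. Any such $u$ satisfies $u^\ell=1$, so $\theta=\chi_e(L,1)\ne0$ by Lemma~\ref{lem link}. In particular $L\not\cong D$. By maximality, $\mu_e(L,u)=\chi_e(L,u)$ for all $u$. Since $\chi_{1-e}$ is effective, $\chi_e(L,u)$ is contained in $\mu_B(L,u)$. Example~\ref{ex mu}, Lemma~\ref{lem link} and the claim now give
\begin{equation}\label{eq support}
\theta(u)\ne0\quad\Longrightarrow\quad u^\ell=1\ \text{ and }\ C_L(u)\cong C_D(s)\text{ for some }s\in E.
\end{equation}

Taking $u=1$, we see that for some $j$ the group $L$ has exactly $d$ cyclic factors of order $p^j$. Write $L$ additively, and let $\kappa\colon\Aut(L)\to\GL_d(p)$ be the action on $(p^{j-1}L)[p]/(p^jL)[p]$, where $[p]$ denotes the $p$-torsion subgroup. If $\theta(u)\ne0$, then by (\ref{eq support}) the direct factor $C_L(u)$ of $L$ already has $d$ cyclic factors of order $p^j$. So $\kappa(u)=1$. It follows that
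\[
\langle\theta,\eta\circ\kappa\rangle=\eta(1)\langle\theta,1\rangle>0
\]
for every non-zero character $\eta$ of $\GL_d(p)$.

Let $N$ be the normal subgroup of order $\ell$ in $\GL_d(p)$, namely $\{\pm1\}$ or $A_3\le\GL_2(2)$. Choose $\eta$ irreducible and non-trivial on $N$, so that it has no non-zero $N$-fixed vectors. By Example~\ref{ex mu}, $\mu_B(L,1)$ is a permutation character whose point stabilizers are the images of $E$ on the groups $C_D(s)\cong L$. Each of them is mapped onto $N$ by $\kappa$. Hence $\langle\mu_B(L,1),\eta\circ\kappa\rangle=0$. This is a contradiction, since $\theta$ is contained in $\mu_B(L,1)$.
\end{proof}

For $p=3$ and $n=1$, this is the group $C_3^3\rtimes C_2^2$ of order $108$, with $l(B)=4$.

\section{Abelian groups with inversion}\label{sec inv}

From now on $p$ is odd, and $L$ and $Q$ denote isomorphism types of abelian $p$-groups. Functions on these types have finite support. Let $\nu(L,Q)$ be the number of subgroups of $Q$ isomorphic to $L$, and put
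\[
\hat m(L)=\sum_Q\nu(L,Q)m(Q).
\]

For $L\ne1$, the group $C=\{\pm1\}$ is central in $\Aut(L)$. Let $\rho_L^+$ and $\rho_L^-$ be the characters of $\Aut(L)$ induced from the trivial and the sign character of $C$. They are projective at $p$, they have no common constituent, and their sum is the regular character. Put $\rho_1^+=1$ and $\rho_1^-=0$.

Let $\mathsf A_L$, for $L\ne1$, and $\mathsf B_L$ be the $L$-components of $F[L\rtimes C]$ and of $FL$ in $\cT_{\ZZ[1/p]}$. For $\NN$-valued functions $a,b$ with $a(1)=0$, put
\[
N(a,b)=\bigoplus_L\mathsf A_L^{a(L)}\oplus\mathsf B_L^{b(L)}.
\]
Its character is $(a(L)+b(L))\rho_L^++b(L)\rho_L^-$ at $(L,1)$, is $a(L)\rho_L^+$ at $(L,-1)$ for $L\ne1$, and is zero elsewhere. We have $\Inj(L,Q)\otimes_{\Aut(Q)}\rho_Q^\pm=\nu(L,Q)\rho_L^\pm$. So the non-zero values of the solution of (\ref{eq mu}) are among
\begin{equation}\label{eq pm}
\mu(Q,1)=m^+(Q)\rho_Q^++m^-(Q)\rho_Q^-,\qquad\mu(L,-1)=a(L)\rho_L^+\quad(L\ne1).
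\end{equation}
Here the integer-valued functions $m^\pm$ are determined by $\widehat{m^+}=a+b$, by $\widehat{m^-}=b$ on non-trivial groups, and by $m^-(1)=0$. By Theorem~\ref{thm glue}, $N(a,b)$ comes from $\cT$ if and only if $m^+,m^-\ge0$.

Let $\cM$ be the set of integer-valued functions $m$ on the non-trivial types such that $\hat m(L)\ge0$ for all $L\ne1$. For $m\in\cM$, take $m^\pm$ to be the positive and negative parts of $m$, with $m^\pm(1)=0$. These determine $a$ and $b$, with $a=\hat m$ on non-trivial groups. We obtain an object $X_m\in\cT$, unique up to genus.

For $m_0\in\cM$, let $\cM(m_0)$ be the monoid of those $m\in\cM$ such that, for all $Q,L\ne1$,
\[
m(Q)\ne0\ \Rightarrow\ m(Q)m_0(Q)>0,\qquad\qquad\hat m(L)\ne0\ \Rightarrow\ \hat m_0(L)\ne0.
\]

\begin{proposition}\label{prop monoid}
Let $m_0\in\cM$.

{\rm (a)} Up to genus, $X_{m_0}$ is a summand of a direct sum of objects $FQ$ and $F[Q\rtimes C]$, with $Q\ne1$ in the second case.

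{\rm (b)} The map $m\mapsto X_m$ is an isomorphism from $\cM(m_0)$ onto the monoid of genera of summands of the objects $X_{m_0}^t$, $t\ge1$.
\end{proposition}

\begin{proof}
(a) Over $\ZZ[1/p]$ this holds by construction. By Example~\ref{ex mu}, $\mu_{FQ}(Q,1)$ and $\mu_{F[Q\rtimes C]}(Q,-1)$ are regular characters. So it also holds over $\ZZ_p$, by (\ref{eq pm}) and Theorem~\ref{thm glue}(a). Now apply Lemma~\ref{lem genus}.

(b) The map is additive on $\cM(m_0)$, and it is injective by (\ref{eq pm}). If $m\in\cM(m_0)$, then $tm_0-m\in\cM(m_0)$ for large $t$. So $X_{m_0}^t$ has a summand in the genus of $X_m$.

Conversely, choose $X_{m_0}$ as in (a) and let $X\mid X_{m_0}^t$. Fix $L\ne1$ and put $\Gamma=\Aut(L)$. With $I=\Inj(L,Q)$ we have $\bar A_L(Q)=F^I$ and $\bar A_L(Q\rtimes C)=F^I\rtimes C$. The latter is equivariantly Morita equivalent to $F^{I/C}$. So $\beta_L(X)$ is a summand of a sum of copies of the $\Gamma$-sets $\Gamma/1$ and $\Gamma/C$.

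Their endomorphism rings in $\cJ(\Gamma)$ are $\ZZ\Gamma$ and $\ZZ[\Gamma/C]\otimes R_F(C)$. In the second ring, the morphisms factoring through sums of copies of $\Gamma/1$ form the ideal generated by the regular character of $C$. Modulo such morphisms, $\beta_L(X)$ therefore becomes a projective $\ZZ[\Gamma/C]$-module. By Swan's theorem \cite[(32.11)]{CR}, this module is locally free of some rank $a$. The Krull--Schmidt theorem then gives, over each $\ZZ_q$,
\[
\beta_L(X)\oplus P_q\cong(\Gamma/C)^a\oplus P'_q,
\]
where $P_q$ and $P'_q$ are summands of sums of copies of $\Gamma/1$.

Apply the functor that sends a $\Gamma$-algebra to the Grothendieck group of its modules. It identifies $P_q$ and $P'_q$ with projective $\ZZ_q\Gamma$-modules. So $\chi_X(L,1)-a\rho_L^+$ vanishes on the $q$-singular elements for every prime $q$, including $p$. It is thus $b$ times the regular character, for some integer $b$. The constituents of $\rho_L^-$ show that $b\ge0$. Projective $\ZZ_q\Gamma$-modules are determined by their characters, so $P'_q\cong P_q\oplus(\Gamma/1)^b$. Cancelling $P_q$ gives
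\[
\beta_L(X)\cong(\Gamma/C)^a\oplus(\Gamma/1)^b
\]
over every $\ZZ_q$. Also, $\beta_1(X)$ is a sum of copies of the algebra $F$.

By Theorem~\ref{thm ghost}, $X$ is therefore isomorphic to one object $N(a,b)$ over all $\ZZ_q$ with $q\ne p$. Both $\chi_X$ and $t\chi_{X_{m_0}}-\chi_X$ are effective. By (\ref{eq pm}), this gives $0\le m^\pm\le tm_0^\pm$, and $0\le a\le t\hat m_0$ on non-trivial groups. So $m=m^+-m^-$ lies in $\cM(m_0)$, and $X$ is in the genus of $X_m$.
\end{proof}

\begin{lemma}\label{lem universal}
Let $\cK$ and $x_0$ be as in Theorem~D. There are $m_0\in\cM$ and an isomorphism $\cK\to\cM(m_0)$ sending $x_0$ to $m_0$.
\end{lemma}

\begin{proof}
{\em Step 1: a normal form.}\quad
Replace each variable by a large fixed number of copies with sign $+1$ and the same number with sign $-1$. Require each positive copy to equal each negative copy of the same variable. Every defining equation of $U$, taken with integer coefficients, can then be written using each copy at most once. So we may assume that there are signs $\sigma_k$ and a collection $\mathcal S$ of subsets of $\{1,\ldots,n\}$, containing the full set, such that
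\[
\cK=\Bigl\{x\in\NN^n\Bigm|\sum_{k\in S}\sigma_kx_k=0\text{ for all }S\in\mathcal S\Bigr\}.
\]

{\em Step 2: groups of rank two.}\quad
Write $(i,j)$ for $C_{p^i}\times C_{p^j}$, and call $i$ its column and $j$ its row. For $i>j\ge1$, this group has one maximal subgroup of type $(i-1,j)$ and $p$ of type $(i,j-1)$. Its Frattini subgroup has type $(i-1,j-1)$ and M\"obius value $p$. All other proper subgroups have M\"obius value $0$.

Let $a$ be supported on the types with $j\ge2$ and $i\ge j+2$, and put $\tilde a(i,j)=p^ja(i,j)$. M\"obius inversion in subgroup lattices shows that the solution of $\hat m=a$ is supported on types with $i>j\ge1$, and that
\begin{equation}\label{eq partial}
p^jm(i,j)=\partial\tilde a(i,j):=\tilde a(i,j)-\tilde a(i+1,j)-\tilde a(i,j+1)+\tilde a(i+1,j+1).
\end{equation}
On finitely supported functions, $\partial$ is injective, and every function in its image has all row and column sums zero.

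\smallskip
{\em Step 3: the construction.}\quad
Give each index $k$ a {\em depth}, initially $0$. Change the depths one index at a time, as follows. Every non-zero depth chosen is a rational number that has not been used before.
\begin{enumerate}
\item Move the positive indices into the interval $(1,2)$, and then the negative indices into $(0,1)$.
\item For each $S\in\mathcal S$ in turn, move the positive indices of $S$ into $(3,4)$, and then its negative indices into $(2,3)$. After that, move its negative indices back into $(0,1)$, and then its positive indices back into $(1,2)$.
\item Return the negative indices to $0$, and then the positive ones.
\end{enumerate}

At any moment and for any $y\ge0$, let $I$ be the set of indices of depth greater than $y$. We claim that $\sum_{k\in I}\sigma_kx_k\ge0$ for all $x\in\cK$. This is clear if $I$ has no negative index. If $I$ has a negative index of depth less than $1$, then it contains all positive indices, and we use the equation of the full set. Otherwise, the negative indices of $I$ lie in the current $S$, and $I$ contains all positive indices of $S$, so we use the equation of $S$. Note also that every $S\in\mathcal S$ occurs as such a set $I$, with $y=2$.

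Multiply all depths by a common denominator, and choose an integer $h$ exceeding all of them by at least $2$. Number the moments by consecutive integers $i\ge h+2$. Let $d_k(i)$ be the depth of $k$ at moment $i$, with $d_k(i)=0$ for all other integers $i$. Let $g_k(i,j)$ be $1$ if $0\le h-j<d_k(i)$, and $0$ otherwise. For $x\in\NN^n$ put
\[
a_x(i,j)=p^{h-j}\sum_k\sigma_kx_kg_k(i,j).
\]
For $x\in\cK$, the claim gives $a_x\ge0$, so $a_x=\widehat{m_x}$ for a unique $m_x\in\cM$. Put $m_0=m_{x_0}$.

A direct calculation gives
\[
\partial g_k(i,j)=\delta_{j,\,h-d_k(i+1)}-\delta_{j,\,h-d_k(i)}.
\]
So the $\partial g_k$ have disjoint non-empty supports, whose union is the support of $m_0$. It follows that $x\mapsto m_x$ is injective and that $m_x$ satisfies the sign condition in the definition of $\cM(m_0)$. Since $tx_0-x\in\cK$ for large $t$, we also have $a_x\le ta_{x_0}$. Hence $m_x\in\cM(m_0)$.

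\smallskip
{\em Step 4: surjectivity.}\quad
Let $m\in\cM(m_0)$, and let $a=\hat m$ on non-trivial groups. The support of $a$ lies in that of $a_{x_0}$, so (\ref{eq partial}) applies.

A column meeting the support of $m_0$ contains exactly two of its points, the two ends of one move. A row $j<h$ meeting this support also contains exactly two points, the arrival of one index at depth $h-j$ and its departure. These rows and columns link the support of each $\partial g_k$ into a single path. Since $\partial\tilde a$ has zero row and column sums, we get
\[
\partial\tilde a=\sum_kc_k\sigma_k\partial g_k
\]
for certain integers $c_k$.

The sign condition on $m$ gives $c_k\ge0$. Each $\partial g_k$ has a point of its support in row $h$, so $p^h$ divides $c_k$ by (\ref{eq partial}). Thus $a=a_x$ with $x=(c_k/p^h)_k\in\NN^n$. Finally, $a$ vanishes wherever $a_{x_0}$ does. In particular it vanishes at a point where the set $I$ equals a given $S\in\mathcal S$. So $x\in\cK$ and $m=m_x$.
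\end{proof}

\section{Proof of Theorem D}\label{sec D}

Choose $m_0$ as in Lemma~\ref{lem universal}. Say that $X$ {\em locally divides} $Y$ if $X\mid Y$ over every $\ZZ_q$. By Proposition~\ref{prop monoid} and Lemma~\ref{lem genus}, the first statement of Theorem~D follows once $X_{m_0}$ locally divides a block with normal abelian defect group.

Let $\mathcal G$ be the class of groups $G=D\rtimes E$ as in Example~\ref{ex mu} for which some $s\in E$ satisfies $C_D(s)=1$. If $E$ has $t$ conjugacy classes of such elements, then $\mu_{FG}(1,1)=t\le l(FG)$. By Theorems~\ref{thm ghost} and \ref{thm glue}(a), the sum $F^t$ of $t$ copies of the object $F$ locally divides $FG$. The class $\mathcal G$ is closed under direct products, and it contains $Q\rtimes C$ for $Q\ne1$.

\smallskip
{\em Claim: For every abelian $p$-group $Q\ne1$ there is $G\in\mathcal G$ such that $FQ$ locally divides a sum of copies of $FG$.}

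Put $r=5$ if $p=3$, and $r=3$ otherwise. Let $\zeta$ be a primitive $r$-th root of unity, and let $s$ generate the Galois group of $\QQ(\zeta)$. Take
\[
D=Q\otimes_\ZZ\ZZ[\zeta],\qquad E=\langle\zeta\rangle\rtimes\langle s\rangle.
\]
Then $C_D(\zeta)=1$, so $G=D\rtimes E$ lies in $\mathcal G$. Moreover $C_D(s)\cong Q$ and $C_E(s)=\langle s\rangle$. Hence $\mu_{FG}(Q,1)$ contains the regular character of $\Aut(Q)$. This proves the claim at $p$.

For $1\ne L\le C_D(s)$, the centralizer $C_E(L)=\langle s\rangle$ is self-normalizing in $E$, so $N_G(L)=C_G(L)$. Thus $Y_L(G)$ has a free $\Aut(L)$-orbit for every $L\le Q$. Since $\beta_L(FQ)$ is a sum of free orbits, Theorem~\ref{thm ghost} proves the claim at all other primes.

\smallskip
By the claim and Proposition~\ref{prop monoid}(a), $X_{m_0}$ locally divides $FG_1\oplus\cdots\oplus FG_t$ for certain $G_i\in\mathcal G$. The direct product of groups induces a biadditive tensor product on each $\cT_R$, with unit $F$. Since $F$ locally divides every $FG_j$, each $FG_i$ locally divides $FG'$, where $G'=G_1\times\cdots\times G_t$.

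Choose $c$ with $p^c-2\ge t$, and let $G''=\FF_{p^c}\rtimes\FF_{p^c}^\times$. Then $F^t$ locally divides $FG''$. So $(FG')^t$, and with it $X_{m_0}$, locally divides the block $B=F[G'\times G'']$. This proves the first statement.

For the second statement, let $n_1,\ldots,n_r\ge2$ be given. Let $\cK$ be the monoid of $\NN$-valued functions on $\prod_i\{1,\ldots,n_i\}$ that are sums of rational-valued functions of one coordinate each. Let $x_0$ be the constant function $1$, and let $y_{i,j}$ be the indicator function of the set where the $i$-th coordinate equals $j$.

Write an element of $\cK$ as a constant plus functions of one coordinate, each with minimum $0$. The constant and these functions are then $\NN$-valued. So the $y_{i,j}$ generate $\cK$. Their supports are incomparable, so they are exactly the indecomposable elements of $\cK$. For $i\ne i'$, the supports of $y_{i,j}$ and $y_{i',j'}$ meet. Hence the only decompositions of $x_0$ into indecomposable elements are
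\[
x_0=y_{i,1}+\cdots+y_{i,n_i},\qquad i=1,\ldots,r.
\]
By Lemma~\ref{lem genus}, the primitive decompositions of the corresponding idempotent $e$ have exactly the lengths $n_1,\ldots,n_r$. Adding a fixed primitive decomposition of $[B]-e$ gives the last assertion.\hfill$\square$

\end{document}
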